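\documentclass[12pt]{article}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\def\OPT{\mathrm{OPT}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Square Roots Suffice -- \\ Optimal Structured Matrix Learning by Demixing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
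\maketitle

\begin{abstract}
Suppose that an unknown $n\times n$ matrix $A$ can be accessed only through products $Ax$ and $A^Ty$, and that $\cF$ is a known family of $M$ matrices. How many products does it take to find a member of $\cF$ whose Frobenius distance to $A$ is within a factor $1+\eps$ of the best? And must the vectors be chosen adaptively? We show that, for all small $\eps$, the worst-case number is $\Theta(\min\{n,\sqrt{\log M}/\eps\})$. The lower bound holds for adaptive algorithms. The upper bound uses Gaussian vectors that are independent of both $A$ and $\cF$, and it yields the distances from $A$ to all members of $\cF$ at once. The proof treats the task as a demixing problem and rests on a restricted isometry property that holds after hard thresholding. It extends to unbounded nonlinear families with a rational parametrization, with or without an added low rank term. For linear families of dimension $d$ we find the sharp order $\min\{n,\sqrt{d/\eps}\}$.
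\end{abstract}

\section{Introduction}

Many matrices in scientific computing are never formed. The solution operator of a differential equation is applied by running a solver, and a Hessian is applied by automatic differentiation. One often wants to replace such a matrix $A\in\R^{n\times n}$ by an explicit matrix from a structured family $\cF$. The task is to find $\widehat Z\in\cF$ with
\begin{equation}\label{eq:problem}
\|A-\widehat Z\|_F\le(1+\eps)\inf_{Z\in\cF}\|A-Z\|_F
\end{equation}
from as few products $x\mapsto Ax$ and $y\mapsto A^Ty$ as possible. Nothing is assumed about $A$. An algorithm is \emph{non-adaptive} if it chooses all its vectors before it sees any product.

If $\cF$ has $M$ members, the Johnson--Lindenstrauss lemma solves \eqref{eq:problem} with $O(\eps^{-2}\log M)$ non-adaptive products. We prove that the square root of this number is enough, and that no algorithm can do better.

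Our method resembles the work of Strohmer and Wei on low rank demixing \cite{SW}. They recover several matrices from one sum of measurements by combining hard thresholding with a single restricted isometry property for all constituents, the Amalgam-RIP. A Gaussian sketch $Z\mapsto ZG$ with about $\sqrt{\log M}$ columns need not be a restricted isometry on the residuals $A-B$, $B\in\cF$. It does, however, obey the lower isometry bound once the leading singular values of each residual are discounted. So a fit to the sketch leaves an error that is the sum of a low rank matrix and a small matrix. We recover the low rank matrix as a separate constituent. After that the residual is small in the spectral norm, and one corrected gradient step followed by a projection gives the optimal accuracy.

\subsection{State of the Art}

Problem \eqref{eq:problem} has been studied for many individual families, among them low rank matrices \cite{CW,HMT}, hierarchical matrices \cite{HODLR}, and matrices with a fixed sparsity pattern \cite{MR}.

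Closest to this paper is the work of Amsel et al.\ \cite{Amsel}, who introduced the problem for general families. They obtain the factor $3+\eps$ with $\widetilde O(\sqrt{\log M}/\eps^2)$ adaptive products, where $\widetilde O$ hides logarithms of its argument. They also prove that a constant factor requires $\Omega(\sqrt{\log M})$ products. They leave open whether adaptivity is necessary; the best non-adaptive bound they report is $O(\log M)$. An update to their paper points to an online proof that bootstraps their algorithm to the factor $1+\eps$. For linear families of dimension $d$ they use $\widetilde O(\sqrt{d\log(1/\alpha)}/\eps^2)$ products and incur an extra error $\alpha\|A\|_F$, and they ask whether this term can be removed.

We also recall informal online announcements, which we have not been able to check, of two further results. One is a non-adaptive $(3+\eps)$-approximation from $O(\sqrt{\log M}/\eps^2)$ products, obtained by trimming singular values and correcting a low rank part. The other is a purely relative bound for linear families with extra logarithmic factors. We claim no priority for these weaker statements or for that idea.

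Our results go beyond all of these in four ways: (i) the factor $1+\eps$ is reached non-adaptively with $O(\sqrt{\log M}/\eps)$ products, and with $O(\sqrt{d/\eps})$ products for linear families; (ii) both bounds are optimal up to a constant, jointly in all parameters and even among adaptive algorithms; (iii) products with $A^T$ can be traded for products with $A$; and (iv) unbounded nonlinear families are covered, at a cost that does not depend on the ratio of $\|A\|_F$ to the optimal error.

Several tools come from earlier work. Proving an isometry property by concentration and covering follows \cite{CP} (see also \cite{SW}), and the convex program in our algorithm is in the spirit of the matrix Dantzig selector \cite{CP}. The low rank constituent is recovered by the generalized Nystr\"om method \cite{CW,TYUC}. Removing a low rank part in order to reduce variance is the principle of Hutch++ \cite{Hpp}. Estimating the single distance $\|A-0\|_F$ non-adaptively is the subject of \cite{Hsharp}. Our lower bound uses the Gaussian conditioning that is customary in this model \cite{BHSW}.

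\subsection{Outline and Notation}

Section~\ref{s:setup} introduces the trimmed Amalgam-RIP and states the algorithms, their guarantees and the lower bounds. Section~\ref{s:app} gives applications, Section~\ref{s:proofs} contains the proofs, and Section~\ref{s:concl} lists open questions. Standard facts are collected in the appendix.

The spectral, Frobenius and nuclear norms are $\|Z\|$, $\|Z\|_F$ and $\|Z\|_*$, and $\la Z,Z'\ra=\tr(Z^TZ')$. The hard thresholding operator $\cH_r$ keeps the $r$ leading terms of a singular value decomposition, with $\cH_0=0$. We write
\[
\tail_r(Z)=\|Z-\cH_r(Z)\|_F=\min_{\rank L\le r}\|Z+L\|_F .
\]
A Gaussian matrix has independent $N(0,1)$ entries, and $Z^\dagger$ is the pseudoinverse of $Z$. The letters $c,C$ denote positive absolute constants that may change from line to line. Arithmetic is exact, and query counts are worst-case counts.

\section{Trimmed Amalgam-RIP and Algorithms}\label{s:setup}

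\subsection{Problem Setup and Trimmed Amalgam-RIP}

The following notion lets us treat finite and parametrized families together.

\begin{definition}
A nonempty family $\cF\subset\R^{n\times n}$ has \emph{description length} at most $h$ if
\[
\cF\subset\bigcup_{j=1}^M\{P_j(\theta)/w_j(\theta):\theta\in\R^d,\ w_j(\theta)\ne0\},\qquad h\ge1+\log M+d\log(2nD),
\]
where $w_j$ and the entries of $P_j$ are polynomials of degree at most $D$, and $D\ge1$.
\end{definition}

A family of $M$ matrices corresponds to $d=0$ and $h=1+\log M$. For any fixed $X$, the family $X-\cF$ has the same description length as $\cF$. We also allow an arbitrary constituent of rank at most $k\ge0$, and set
\[
\cF_k=\{B+L:B\in\cF,\ \rank L\le k\},\qquad\OPT=\inf_{Z\in\cF_k}\|A-Z\|_F .
\]
Problem \eqref{eq:problem} is the case $k=0$.

\begin{definition}[Trimmed Amalgam-RIP]
A linear map $\cA$ between matrix spaces satisfies the trimmed Amalgam-RIP of order $(k,p)$ on a family $\cD$ if
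\[
\|\cA(\Delta)+\cA(L)\|_F\ge\tfrac14\tail_p(\Delta)
\]
for all $\Delta\in\cD$ and all $L$ of rank at most $k$.
\end{definition}

Without trimming, a Gaussian sketch needs about $h$ columns. Trimming $p$ singular values divides this number by $p$.

\begin{theorem}\label{thm:rip}
Let $\cD$ have description length at most $h$. Suppose that $C(k+1)\le p\le q\le n$ and $pq\ge Ch$. If $G\in\R^{n\times q}$ is Gaussian, then $\cA(Z)=ZG/\sqrt q$ satisfies the trimmed Amalgam-RIP of order $(k,p)$ on $\cD$ with probability at least $1-2e^{-q/2}$.
\end{theorem}

The algorithm also needs a deterministic decomposition. It says that every member of $\cD_k$ is a multiple of one of a few matrices with small spectral norm, plus a matrix with small nuclear norm.

\begin{theorem}\label{thm:tests}
Let $\cD$ have description length at most $h$, and let $r\ge\max\{k,1/n\}$ be real. There is a set $\cN=\cN(\cD,k,r)$ of at most $e^{Ch}$ matrices $N$ with $\|N\|_F\le2$ and $\|N\|\le r^{-1/2}$, such that for every $K\in\cD_k$,
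\[
\|K-\lambda N\|_*\le8\sqrt r\,\|K\|_F\quad\text{for some }N\in\cN\text{ and }0\le\lambda\le\|K\|_F .
\]
\end{theorem}

For a finite family, $\cN$ consists of one rescaled hard thresholding residual for each member.

\subsection{Hard Thresholding Algorithms}

Algorithm~\ref{alg:main} has four steps. The first solves a demixing problem on a sketch: it minimizes $\|AG_1-BG_1-LG_1\|_F$ over $B\in\cF$ and $\rank L\le k$, where hard thresholding eliminates $L$. The second recovers the low rank error that this fit cannot detect. The third takes a gradient step. The plain gradient may have a large spectral norm, so it is replaced by a matrix of small spectral norm that has nearly the same inner products with $\cN$. The last step projects onto $\cF_k$.

For an infinite family the two minima over $\cF$ need not be attained, so we allow a tolerance $\eta>0$. It can be arbitrarily small and has no effect on the number of products. For finite or compact families we take $\eta=0$.

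\begin{algorithm}[!ht]
\caption{Demixing and Thresholding for a General Family}\label{alg:main}
\begin{algorithmic}
\STATE \textbf{Queries}: Draw independent Gaussian $G_1,G_2\in\R^{n\times q}$, $\Omega\in\R^{n\times4p}$, $\Psi\in\R^{n\times8p}$. Obtain $AG_1$, $AG_2$, $A\Omega$ and $\Psi^TA$.
\STATE 1. Choose $B_0\in\cF$ that minimizes $\tail_k((A-B)G_1)$ to within $\eta\sqrt q$.
\STATE 2. Let $Q$ be an orthonormal basis of the range of $(A-B_0)\Omega$, and set
\[X=B_0+Q(\Psi^TQ)^\dagger\Psi^T(A-B_0).\]
\STATE 3. Set $Y=(A-X)G_2$, $r=k+(h+\log(1/\delta))/q$ and $\cN=\cN(X-\cF,k,r)$. Let $\widehat E$ minimize
\[\Phi(W)=\max\Big\{\sqrt r\,\|W\|,\ \max_{N\in\cN}\big|\la W-YG_2^T/q,N\ra\big|\Big\}.\]
Set $\widehat A=X+\widehat E$ and $\nu=\|Y\|_F^2/q-\|\widehat E\|_F^2$.
\STATE 4. Choose $\widehat B\in\cF$ that minimizes $\tail_k(\widehat A-B)^2$ to within $\eta^2$.
\STATE \textbf{Output}: $\widehat Z=\widehat B+\cH_k(\widehat A-\widehat B)$, together with $\widehat A$ and $\nu$.
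\end{algorithmic}
\end{algorithm}

The algorithm uses at most $6q$ products with $A$ and $8p$ products with $A^T$. For a family of $M$ matrices, the remaining work consists of $O(M)$ singular value decompositions and one semidefinite program of size polynomial in $n$ and $M$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $\cF$ have description length at most $h$, let $0<\eps,\delta\le1/2$, and suppose that $p\le q\le n$ satisfy
\begin{equation}\label{eq:budget}
pq\ge C_0\,\frac{h+\log(1/\delta)}{\eps^2},\qquad p\ge C_0\Big(\frac k{\eps^2}+\log\frac1\delta\Big).
\end{equation}
For every $A$, with probability at least $1-\delta$, Algorithm~\ref{alg:main} satisfies
\begin{equation}\label{eq:dist}
\Big|\,\|\widehat A-Z\|_F^2+\nu-\|A-Z\|_F^2\Big|\le\frac\eps4\big(\|A-Z\|_F^2+\eta^2\big)\quad\text{for all }Z\in\cF_k,
\end{equation}
and $\|A-\widehat Z\|_F\le(1+\eps)\OPT+2\eta$.
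\end{theorem}

With $p=q$ and constant $\delta$, the number of products is $O(\sqrt h/\eps+k/\eps^2)$. If this choice would need $q>n$, one reads $A$ with $n$ products instead.

A linear family $\cS$ of dimension $d$ has $h=O(d\log2n)$. Here we can remove the logarithm and improve the dependence on $\eps$ by letting the queries depend on $\cS$. The principle is the same, but hard thresholding is now applied to the measurement operator. On $\cS$, the operator $\Lambda_0$ in Algorithm~\ref{alg:lin} is close to the identity apart from a defect of low rank. The defect defines a smaller linear family, which the next round treats as a new constituent. We write $\cP_{\cS}$ for the orthogonal projection onto $\cS$.

\begin{algorithm}[!ht]
\caption{Iterative Thresholding for a Linear Family}\label{alg:lin}
\begin{algorithmic}
\STATE \textbf{Initialization}: $\cS_0=\cS$, $X_0=0$, $\beta_j=2^{-j}\eps/1600$.
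\FOR{$j=0,1,\dots$, as long as $d_j=\dim\cS_j>0$}
\STATE 1. Set $q_j=\lceil\sqrt{2d_j/\beta_j}\rceil$. For an orthonormal basis $(U_i)$ of $\cS_j$, let $\Pi_j$ project onto $\min\{q_j,n\}$ leading eigenvectors of $\sum_iU_iU_i^T$.
\STATE 2. Draw a Gaussian $G_j\in\R^{n\times q_j}$ and set
\[\Lambda_j(Z)=\cP_{\cS_j}\big(\Pi_jZ+(I-\Pi_j)ZG_jG_j^T/q_j\big).\]
Redraw until the operator $T=\Lambda_j|_{\cS_j}-I$ on $\cS_j$ has $\|T\|_F^2\le2\beta_jd_j$.
\STATE 3. Write $T=T'+T''$, where $T''$ keeps the singular values larger than $1/2$.
\STATE 4. Set $X_{j+1}=X_j+(I+T')^{-1}\Lambda_j(A-X_j)$ and $\cS_{j+1}=\mathrm{range}\big((I+T')^{-1}T''\big)$.
\ENDFOR
\STATE \textbf{Output}: the last iterate.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:lin}
Let $\cS\subset\R^{n\times n}$ be a subspace of dimension $d$, and let $0<\eps\le1$. Algorithm~\ref{alg:lin} is non-adaptive, uses $O(\sqrt{d/\eps})$ products, and runs in expected polynomial time. For every $A$ it solves \eqref{eq:problem} for $\cF=\cS$ with probability at least $0.99$.
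\end{theorem}

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
There are absolute constants $c,\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$ and $p\le q$. Consider adaptive randomized algorithms that use at most $q$ products with $A$ and at most $p$ products with $A^T$, and that solve \eqref{eq:problem} for every $A$ with probability at least $2/3$.
\begin{enumerate}
\item[(a)] If such an algorithm exists for every family of at most $M$ matrices, where $M\ge2$, then
\[q\ge c\min\Big\{n,\frac{\log M}{\eps^2p+\eps}\Big\}.\]
\item[(b)] If one exists for every linear family of dimension at most $d$, where $d\ge1$, then $q\ge c\min\{n,\sqrt{d/\eps}\}$.
\end{enumerate}
\end{theorem}

For $p=q$, part (a) gives $q\ge c'\min\{n,\sqrt{\log M}/\eps\}$. Together with Theorems~\ref{thm:main} and \ref{thm:lin}, this determines both query complexities.

\begin{corollary}
Let $0<\eps\le\eps_0$. The worst-case number of products needed for \eqref{eq:problem} is $\Theta(\min\{n,\sqrt{\log M}/\eps\})$ for families of at most $M\ge2$ matrices, and $\Theta(\min\{n,\sqrt{d/\eps}\})$ for linear families of dimension at most $d$. Both statements hold with and without adaptivity.
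\end{corollary}

\section{Applications}\label{s:app}

The examples below are direct consequences of Theorem~\ref{thm:main} with constant $\delta$. They concern the number of products, and we report no numerical experiments.

\subsection{Expensive Adjoints}

Products with $A^T$ are often harder to obtain than products with $A$ \cite{HHT}. For a finite family, \eqref{eq:budget} asks only that $pq\gtrsim\eps^{-2}\log M$ and that $p$ exceed a constant. Constant $p$ gives the Johnson--Lindenstrauss count. Each doubling of the adjoint budget then halves the forward budget, until the two meet. By Theorem~\ref{thm:lower}(a), this exchange rate is optimal whenever $1/\eps\le p\le q\le cn$.

\subsection{Parametrized Solution Operators}

Consider a discretized linear equation with matrix $K(\theta)=K_0+\sum_{i=1}^d\theta_iK_i$, and let $\cF$ be any set of inverses $K(\theta)^{-1}$. Cramer's rule gives $D\le n$, so $h=O(d\log2n)$. Hence $O(\sqrt{d\log2n}/\eps)$ forward and adjoint experiments determine a parameter whose solution operator fits $A$ within a factor $1+\eps$ of the best, up to the tolerance $\eta$. The model may be misspecified, and no bound on $\theta$ or on the condition number of $K(\theta)$ is needed.

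\subsection{Sparse Plus Low Rank Matrices}

Let $\cF$ consist of the matrices with at most $s\ge1$ nonzero entries, in unknown positions. It is a union of $\binom{n^2}s$ subspaces of dimension $s$, so $h=O(s\log2n)$. Thus $O(\sqrt{s\log2n}/\eps+k/\eps^2)$ Gaussian products give the guarantee of Theorem~\ref{thm:main} for approximation by an $s$-sparse matrix plus a matrix of rank $k$. No incoherence is assumed. The guarantee concerns the sum, since the two constituents need not be identifiable.

\section{Proofs}\label{s:proofs}

We use the Gaussian estimates (G1)--(G4) of Lemma~\ref{lem:gauss} and the covering bound of Lemma~\ref{lem:cover}, both in the appendix.

\subsection{Proof of Theorem~\ref{thm:rip}}

\begin{proof}
Since $\rank(LG)\le k$, it is enough to show that $\tail_k(\Delta G)\ge t\sqrt q/4$ for every $\Delta\in\cD$ with $t=\tail_p(\Delta)>0$. To such a matrix we associate
\[
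S=\Delta^T\Delta\,(t^2I+p\Delta^T\Delta)^{-1}.
\]
Its eigenvalues are $x_i/(1+px_i)$, where $x_i=\sigma_i(\Delta)^2/t^2$ and $\sum_{i>p}x_i=1$. Therefore
\begin{equation}\label{eq:S}
0\preceq S\preceq\Delta^T\Delta/t^2,\qquad\|S\|\le1/p,\qquad1/2\le\tr S\le2 .
\end{equation}
To see the lower bound on the trace, suppose first that $x_p\ge1/p$. Then each of the first $p$ eigenvalues is at least $1/(2p)$. Otherwise the $i$th eigenvalue is at least $x_i/2$ for every $i>p$.

Define $f_S(G)=\tail_k(S^{1/2}G)$. Then $f_S(G)^2=\min_\Pi\tr(\Pi G^TSG)$, where $\Pi$ ranges over the orthogonal projections of rank $q-k$ in $\R^q$. This formula gives
\begin{equation}\label{eq:mono}
\tail_k(\Delta G)\ge tf_S(G),\qquad|f_S(G)^2-f_{S'}(G)^2|\le\|S-S'\|\,\|G\|_F^2 .
\end{equation}

Fix $S$. Both $f_S(G)$ and $\|S^{1/2}G\|$ are $p^{-1/2}$-Lipschitz functions of $G$. By (G1), (G2) and \eqref{eq:S},
\[
\E\|S^{1/2}G\|^2\le\big(\sqrt2+\sqrt{q/p}\big)^2+1/p\le7q/p .
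\]
Since $f_S(G)^2\ge\|S^{1/2}G\|_F^2-k\|S^{1/2}G\|^2$, it follows that
\[
(\E f_S)^2\ge\E f_S^2-\frac1p\ge\frac q2-\frac{7kq}p-\frac1p\ge\frac{4q}9
\]
when $p\ge126(k+1)$. Now (G1) yields
\begin{equation}\label{eq:small}
\Pr\big(f_S(G)\le\sqrt q/3\big)\le e^{-pq/18}.
\end{equation}

The set of all matrices $S$ that arise from $\cD$ contains a net of radius $1/(100n)$ in the spectral norm with at most $e^{Ch}$ points. For $d=0$ we take the whole set, and for $d\ge1$ we use Lemma~\ref{lem:cover}. If $pq/h$ is large enough, \eqref{eq:small} and a union bound show that $f_S(G)^2\ge q/9$ on the whole net, except with probability $e^{-pq/36}\le e^{-q/2}$. By (G1), $\|G\|_F^2\le4nq$ except with probability $e^{-nq/2}$. Outside these two events, \eqref{eq:mono} gives $f_S(G)^2\ge q/9-q/25\ge q/16$ for every $S$. The first inequality of \eqref{eq:mono} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tests}}

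\begin{proof}
Write $K=\Delta+L$ with $\Delta\in\cD$ and $\rank L\le k$. We may assume that $t=\|K\|_F>0$. Note that $\tail_k(\Delta)\le t$.

Suppose first that $d=0$. Set $j=k+\lfloor r\rfloor$, $\lambda=\tail_k(\Delta)$ and $N=(\Delta-\cH_j(\Delta))/\lambda$, with $N=0$ if $\lambda=0$. This matrix depends only on $\Delta$, so there are at most $M$ of them. It satisfies $\|N\|_F\le1$ and $\|N\|\le(\lfloor r\rfloor+1)^{-1/2}\le r^{-1/2}$. The difference $K-\lambda N=\cH_j(\Delta)+L$ has rank at most $3r$ and Frobenius norm at most $2t$. So its nuclear norm is at most $2\sqrt{3r}\,t$.

For $d\ge1$ we use a rational substitute for hard thresholding,
\[
N'=t\Delta\,(t^2I+r\Delta^T\Delta)^{-1}.
\]
Let $s_i=\sigma_i(\Delta)/t$, so that $\sum_{i>k}s_i^2\le1$. The matrix $N'$ has the singular vectors of $\Delta$, with singular values
\[
\frac{s_i}{1+rs_i^2}\le\min\Big\{s_i,\frac1{2\sqrt r}\Big\}.
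\]
Hence $\|N'\|\le r^{-1/2}$ and $\|N'\|_F^2\le1+k/(4r)\le4$. With the same singular vectors, $\Delta/t-N'$ has singular values
\[
\frac{rs_i^3}{1+rs_i^2}\le\min\Big\{s_i,\frac{\sqrt r}2s_i^2\Big\}.
\]
Let $W$ be the part of $\Delta/t-N'$ with indices $i>k$. Then $\|W\|_F\le1$ and $\|W\|_*\le\sqrt r/2$. The matrix $K/t-N'-W$ has rank at most $2k$ and Frobenius norm at most $4$. Consequently
\[
\|K/t-N'\|_*\le4\sqrt{2k}+\sqrt r/2\le7\sqrt r .
\]
By Lemma~\ref{lem:cover}, the set of all $N'$ obtained in this way contains a net $\cN$ of entrywise radius $n^{-2}$ with at most $e^{Ch}$ points. Its radius in the nuclear norm is at most $n^{-1/2}\le\sqrt r$. The claim follows with $\lambda=t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Set
\[
\tau=\OPT+\eta,\qquad h'=h+\log(1/\delta),\qquad\gamma=\sqrt{r/p}=\Big(\frac kp+\frac{h'}{pq}\Big)^{1/2}.
\]
By \eqref{eq:budget}, $\gamma\le\eps\sqrt{2/C_0}$. The constants $C$ below do not depend on $C_0$. Each step uses fresh Gaussian matrices, so we condition on the preceding steps.

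\medskip\noindent\emph{Step 1: the fit is accurate up to a low rank matrix.}
If $\tau>0$, fix $Z^*\in\cF_k$ with $\|A-Z^*\|_F\le2\tau$. By (G1), $\|(A-Z^*)G_1\|_F\le4\tau\sqrt q$ except with probability $e^{-q/2}$. The infimum in Step 1 of the algorithm is then at most $4\tau\sqrt q$. If $\tau=0$, the infimum is zero. In both cases $\tail_k((A-B_0)G_1)\le5\tau\sqrt q$.

The matrix $G_1$ has full column rank almost surely, so every $n\times q$ matrix of rank at most $k$ has the form $LG_1$ with $\rank L\le k$. Theorem~\ref{thm:rip}, applied to the fixed family $A-\cF$, therefore gives
\begin{equation}\label{eq:step1}
\tail_p(A-B_0)\le20\tau
\end{equation}
except with probability $3e^{-q/2}$.

\medskip\noindent\emph{Step 2: the residual becomes small in two norms.}
Write $[T]=\|T\|_F+\sqrt p\,\|T\|$. Let $m\in\{4p,8p\}$, let $G\in\R^{n\times m}$ be Gaussian, and fix a matrix $T$ and a matrix $V$ with at most $m/2$ orthonormal columns. By (G1)--(G3), except with probability $3e^{-cp}$,
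\[
\sigma_{\min}(V^TG)\ge\frac{\sqrt m}{10},\quad\|TG\|_F\le2\sqrt m\,\|T\|_F,\quad\|TG\|\le\|T\|_F+2\sqrt m\,\|T\|.
\]
On this event
\begin{equation}\label{eq:oblique}
\big[\,T-TG(V^TG)^\dagger V^T\big]\le C\,[T].
\end{equation}

Let $\Delta=A-B_0$, $\Delta_1=\cH_{2p}(\Delta)$ and $\Delta_2=\Delta-\Delta_1$. Since $p\,\sigma_{2p+1}(\Delta)^2\le\tail_p(\Delta)^2$, the bound \eqref{eq:step1} gives $[\Delta_2]\le40\tau$. Let $V$ be an orthonormal basis of the row space of $\Delta_1$. Then
\[
\Delta_1=(\Delta\Omega-\Delta_2\Omega)(V^T\Omega)^\dagger V^T .
\]
The projection $I-QQ^T$ annihilates $\Delta\Omega$, and hence
\[
R:=(I-QQ^T)\Delta=(I-QQ^T)\big(\Delta_2-\Delta_2\Omega(V^T\Omega)^\dagger V^T\big).
\]
So $[R]\le C\tau$ by \eqref{eq:oblique}. The matrix $Q$ has at most $4p$ columns, and $(\Psi^TQ)^\dagger\Psi^TQ=I$ almost surely. Therefore
\[
E:=A-X=R-Q(\Psi^TQ)^\dagger\Psi^TR .
\]
We apply \eqref{eq:oblique} again, with $R^T,Q,\Psi$ in place of $T,V,G$. Except with probability $6e^{-cp}$ in total, we obtain
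\begin{equation}\label{eq:flat}
\|E\|_F\le C\tau,\qquad\|E\|\le C\tau/\sqrt p .
\end{equation}

\medskip\noindent\emph{Step 3: the gradient step.}
Since $h'\ge1$ and $q\le n$, we have $r\ge\max\{k,1/n\}$, so Theorem~\ref{thm:tests} applies. Both $E$ and $\cN$ are independent of $G_2$. For $N\in\cN$, \eqref{eq:flat} gives $\|E^TN\|_F\le C\tau/\sqrt p$ and $\|E^TN\|\le C\tau/\sqrt{pr}$. Apply (G4), with $u$ a large multiple of $h'$, to all the matrices $E^TN$ and to $E^TE$. Except with probability $\delta/2$,
\begin{align}
\max_{N\in\cN}|\la E-YG_2^T/q,N\ra|&\le\frac{C\tau}{\sqrt p}\Big(\sqrt{\frac{h'}q}+\frac{h'}{q\sqrt r}\Big)\le C\gamma\tau,\label{eq:hw1}\\
\big|\,\|Y\|_F^2/q-\|E\|_F^2\big|&\le C\tau^2\Big(\sqrt{\frac{h'}{pq}}+\frac{h'}{pq}\Big)\le C\gamma\tau^2.\label{eq:hw2}
\end{align}
Here we used $r\ge h'/q$ and $\gamma\le1$. By \eqref{eq:flat} and \eqref{eq:hw1}, $\Phi(\widehat E)\le\Phi(E)\le C\gamma\tau$. The triangle inequality then gives
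\[
\sqrt r\,\|\widehat E-E\|\le C\gamma\tau,\qquad\max_{N\in\cN}|\la\widehat E-E,N\ra|\le C\gamma\tau .
\]

Let $Z\in\cF_k$ and $K=X-Z$. With $\lambda$ and $N$ from Theorem~\ref{thm:tests},
\begin{equation}\label{eq:inner}
|\la\widehat E-E,K\ra|\le\lambda|\la\widehat E-E,N\ra|+\|\widehat E-E\|\,\|K-\lambda N\|_*\le C\gamma\tau\|K\|_F .
\end{equation}
Since $\widehat A-Z=\widehat E+K$ and $A-Z=E+K$, we have
\[
\|\widehat A-Z\|_F^2+\nu-\|A-Z\|_F^2=2\la\widehat E-E,K\ra+\|Y\|_F^2/q-\|E\|_F^2 .
\]
Moreover $\|K\|_F\le\|A-Z\|_F+C\tau$ and $\tau\le\|A-Z\|_F+\eta$. By \eqref{eq:hw2} and \eqref{eq:inner}, the right-hand side is at most $C\gamma(\|A-Z\|_F^2+\eta^2)$ in absolute value. For large $C_0$ this proves \eqref{eq:dist}, and the total failure probability $3e^{-q/2}+6e^{-cp}+\delta/2$ is at most $\delta$.

\medskip\noindent\emph{Step 4: the projection.}
By construction, $\|\widehat A-\widehat Z\|_F^2\le\|\widehat A-Z\|_F^2+\eta^2$ for all $Z\in\cF_k$. We apply \eqref{eq:dist} to both sides and take the infimum over $Z$. This gives
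\[
(1-\eps/4)\|A-\widehat Z\|_F^2\le(1+\eps/4)\OPT^2+(1+\eps/2)\eta^2,
\]
and the last assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lin}}

\begin{proof}
Fix a round $j$ and condition on the earlier rounds. The matrix $\sum_iU_iU_i^T$ has trace $d_j$, so its compression to the range of $I-\Pi_j$ has norm at most $d_j/q_j$. For a fixed $Z$ and an unconditioned Gaussian $G_j$, the variance bound in (G4) gives
\begin{equation}\label{eq:linvar}
\E\|\Lambda_j(Z)-\cP_{\cS_j}Z\|_F^2\le\frac2{q_j}\sum_i\|Z^T(I-\Pi_j)U_i\|_F^2\le\frac{2d_j}{q_j^2}\|Z\|_F^2\le\beta_j\|Z\|_F^2 .
\end{equation}
Summing over $Z=U_i$ shows that $\E\|T\|_F^2\le\beta_jd_j$. Each draw is thus accepted with probability at least $1/2$. For the accepted draw, \eqref{eq:linvar} holds with $2\beta_j$ in place of $\beta_j$, and
\[
d_{j+1}=\rank T''\le4\|T\|_F^2\le8\beta_jd_j\le d_j/8 .
\]
So the algorithm stops, and $q_j\le C2^{-j}\sqrt{d/\eps}$. Round $j$ needs only $\Pi_jA$ and $AG_j$, which cost at most $2q_j$ products. The total is $O(\sqrt{d/\eps})$. None of $\cS_j$, $\Pi_j$ and $G_j$ depends on $A$, so the algorithm is non-adaptive. Each draw takes polynomial time.

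All iterates lie in $\cS$, because $\cS_{j+1}\subset\cS_j$. Write $A-X_j=B+N$ with $B\in\cS_j$ and $N\perp\cS_j$. Since $\Lambda_j(B)=(I+T')B+T''B$, we obtain
\[
A-X_{j+1}=N-(I+T')^{-1}\Lambda_j(N)-(I+T')^{-1}T''B .
\]
The last term lies in $\cS_{j+1}$. The middle term lies in $\cS_j$ and is therefore orthogonal to $N$. As $\|(I+T')^{-1}\|\le2$ and $\cP_{\cS_j}N=0$,
\[
\E\dist(A-X_{j+1},\cS_{j+1})^2\le\|N\|_F^2+4\,\E\|\Lambda_j(N)\|_F^2\le(1+8\beta_j)\dist(A-X_j,\cS_j)^2 .
\]
The final subspace is $\{0\}$. So the output $\widehat Z$ satisfies
\[
\E\|A-\widehat Z\|_F^2\le e^{16\beta_0}\OPT^2\le(1+\eps/50)\OPT^2 .
\]
By Markov's inequality, the nonnegative variable $\|A-\widehat Z\|_F^2-\OPT^2$ exceeds $2\eps\,\OPT^2$ with probability at most $0.01$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
An algorithm without queries cannot succeed on both inputs $\pm I$ for a family that contains them, so $q\ge1$. Put $\kappa=2^{22}$ and let $b$ be the power of two in $[\kappa q,2\kappa q)$. If $b>n$, both claims hold, so assume $b\le n$.

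\medskip\noindent\emph{The instance.}
Let $\ell_0$ be the largest power of two not exceeding $\log_2M$ in case (a), or $d$ in case (b). Let $a$ be the smallest power of two that is at least $\max\{\kappa p,\,b/\ell_0,\,1\}$. Then $a\le b$. Set $m=ab$ and $\ell=\min\{\ell_0,m\}$, so that $\ell a/b$ is an integer between $1$ and $a^2$. We work with $a\times b$ matrices, padded with zeros to size $n\times n$.

The tensor products of the four matrices
\[
\begin{bmatrix}1&0\\0&1\end{bmatrix},\quad\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad\begin{bmatrix}0&-1\\1&0\end{bmatrix}
\]
give $a^2$ orthogonal matrices of order $a$ whose pairwise inner products vanish. Split the $b$ columns into $b/a$ square blocks. In each block place $\ell a/b$ of these matrices, divided by $\sqrt a$. This produces orthonormal $U_1,\dots,U_\ell\in\R^{a\times b}$ with
\begin{equation}\label{eq:iso}
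\sum_iU_iU_i^T=\frac\ell aI_a,\qquad\sum_iU_i^TU_i=\frac\ell bI_b .
\end{equation}
Let the input $A$ be an $a\times b$ Gaussian matrix. The vector $\xi=(\la A,U_i\ra)_i$ is standard Gaussian in $\R^\ell$.

\medskip\noindent\emph{What the queries reveal.}
Let $\Pi$ and $\Pi'$ project onto the spans of the left and right query vectors, restricted to $\R^a$ and $\R^b$. Each query is determined by the earlier answers and the random seed. By induction on the queries, the conditional law of $A$ given the transcript and the seed is therefore Gaussian, with covariance operator $Z\mapsto(I-\Pi)Z(I-\Pi')$. Hence $\xi=\mu+\zeta$, where $\mu$ is determined by the transcript and $\zeta$ is conditionally $N(0,I-\Gamma)$ for some $0\preceq\Gamma\preceq I$. By \eqref{eq:iso},
\[
\tr\Gamma\le\sum_i\big(\|\Pi U_i\|_F^2+\|U_i\Pi'\|_F^2\big)\le\ell\Big(\frac pa+\frac qb\Big)\le\frac{2\ell}\kappa .
\]
Also $\E\|\mu\|^2=\E\tr\Gamma$, because $\E\|\xi\|^2=\ell$.

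Draw $\zeta'\sim N(0,\Gamma)$ conditionally independently of $\zeta$, and set $g=\zeta+\zeta'$. Then $g$ is standard Gaussian and independent of the output, and $\E\|\xi-g\|^2\le4\ell/\kappa$. By Markov's inequality,
\begin{equation}\label{eq:couple}
\|\xi-g\|\le\sqrt\ell/80\quad\text{and}\quad\|A\|_F^2\le50m
\end{equation}
with probability at least $0.97$. We also use that, for every fixed $z\in\R^\ell$,
\begin{equation}\label{eq:anti}
\Pr\big(\|g-z\|_1<\ell/20\big)\le0.16 .
\end{equation}
Indeed, this event forces more than half of the coordinates to satisfy $|g_i-z_i|<0.1$, and each does so with probability at most $0.08$.

\medskip\noindent\emph{Proof of (a).}
Let $\cF$ consist of the $2^\ell\le M$ matrices $B_s=\sqrt{m/\ell}\sum_is_iU_i$ with $s\in\{\pm1\}^\ell$. Then $\OPT^2\le\|A\|_F^2+m$, and
\[
\|A-B_s\|_F^2-\OPT^2=2\sqrt{m/\ell}\;f_s(\xi),\qquad f_s(x)=\|x\|_1-\la s,x\ra .
\]
Let $B_s$ be the output. By \eqref{eq:anti} and the symmetry $g\mapsto-g$, with probability at least $0.42$ we have both $\|g\|_1\ge\ell/20$ and $\la s,g\ra\le0$. In that case $f_s(g)\ge\ell/20$. The function $f_s$ is $2\sqrt\ell$-Lipschitz. So, by \eqref{eq:couple}, with probability at least $0.39$,
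\[
\|A-B_s\|_F^2-\OPT^2\ge\sqrt{m\ell}/20\quad\text{and}\quad\OPT^2\le51m .
\]
This event must meet the success event, on which the left-hand difference is at most $3\eps\,\OPT^2$. Hence $\ell\le C\eps^2m$. For small $\eps_0$ this excludes $\ell=m$, and we conclude that
\[
\ell_0\le C\eps^2ab\le C\eps^2q\,(p+1+q/\ell_0).
\]
Thus $q\ge c\ell_0/(\eps^2(p+1))$ or $q\ge c\ell_0/\eps$. Either inequality implies (a).

\medskip\noindent\emph{Proof of (b).}
Let $\cF$ be the span of the $U_i$, and let $\sum_iz_iU_i$ be the output. Its squared error exceeds $\OPT^2$ by $\|z-\xi\|^2$. By \eqref{eq:couple} and \eqref{eq:anti}, with probability at least $0.81$ we have $\|z-\xi\|\ge\sqrt\ell/40$ and $\OPT^2\le50m$. As before, this forces $\ell\le C\eps m$, which excludes $\ell=m$. Hence $d/2\le\ell_0\le C\eps b^2\le C\eps q^2$.
\end{proof}

\section{Conclusion and Future Directions}\label{s:concl}

We have determined, up to constant factors, how many matrix-vector products are needed in the worst case to approximate a matrix from a finite family or from a linear family. Adaptivity does not help in either case. Both upper bounds come from an isometry that fails only on a low rank part, which is then recovered as a separate constituent.

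Three questions remain. First, we have not shown that the term $k/\eps^2$, or the factor $\log(2nD)$ for nonlinear parametrized families, is necessary. Second, Algorithm~\ref{alg:main} searches over $\cF$, so for very large or infinite families it bounds the number of products but not the running time. Third, our lower bounds concern the hardest family of a given size. Many families are much easier, and finding a parameter that governs each individual nonlinear family, as asked in \cite{MR}, is not addressed here.

\section*{Appendix}

The following estimates are standard. See \cite[Section~10]{HMT} and \cite{Ver} for (G1)--(G3), and \cite{RV} for the Hanson--Wright inequality in (G4).

\begin{lemma}\label{lem:gauss}
Let $G\in\R^{n\times m}$ be Gaussian, and let $T$ be a fixed matrix with $n$ columns.
\begin{enumerate}
\item[(G1)] If $f$ is $\lambda$-Lipschitz in the Frobenius norm, then $f(G)$ has variance at most $\lambda^2$. Each of the events $\pm(f(G)-\E f(G))\ge u$ has probability at most $e^{-u^2/(2\lambda^2)}$ for $u>0$.
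\item[(G2)] $\E\|TG\|\le\|T\|_F+\sqrt m\,\|T\|$ and $\E\|TG\|_F^2=m\|T\|_F^2$.
\item[(G3)] If $n\le m$, then $\E\sigma_{\min}(G)\ge\sqrt m-\sqrt n$.
\item[(G4)] If $T$ is square, then $\la T,GG^T/m-I\ra$ has mean zero and variance at most $2\|T\|_F^2/m$. With probability at least $1-2e^{-u}$, its absolute value is at most $C(\|T\|_F\sqrt{u/m}+\|T\|u/m)$.
\end{enumerate}
\end{lemma}

The next lemma explains why unbounded families cause no loss: we cover bounded rational transforms of the family, and never the family itself.

\begin{lemma}\label{lem:cover}
Let $\cD$ have description length at most $h$, with $d\ge1$. Fix $r>0$, and let $F(\Delta,t)$ be one of the two maps
\[
\Delta^T\Delta\,(t^2I+r\Delta^T\Delta)^{-1},\qquad t\Delta\,(t^2I+r\Delta^T\Delta)^{-1}.
\]
Consider any set of values $F(\Delta,t)$, with $\Delta\in\cD$ and $t>0$, whose entries all lie in $[-2,2]$. This set contains a net of entrywise radius $\rho=1/(100n^2)$ with at most $e^{Ch}$ points.
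\end{lemma}

\begin{proof}
We use Warren's theorem \cite{War} in the form given in \cite{GJ}: $N\ge v$ real polynomials of degree at most $D'$ in $v$ variables take at most $(8eD'N/v)^v$ sign vectors in $\{-,0,+\}^N$. In particular, the number is at most $(CD'N)^v$ for every $N\ge1$.

Consider one of the $M$ pieces $\Delta=P(\theta)/w(\theta)$. By Cramer's rule, the entries of $F$ have the form $f_{ij}/f_0$, where $f_0=\det(t^2w^2I+rP^TP)>0$. All these polynomials have degree at most $CnD$ in the $d+1$ variables $(\theta,t)$. Now take the $O(n^4)$ polynomials $f_{ij}-yf_0$ with $y\in\rho\mathbb Z\cap[-3,3]$. Two members of the set with the same sign vector differ by at most $\rho$ in every entry. Choosing one member for each piece and each sign vector that occurs gives a net with at most $M(Cn^5D)^{d+1}\le e^{Ch}$ points.
\end{proof}

\end{document}
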